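\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\apx}{\mathrm{apx}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\setlist[enumerate]{label=\normalfont(\alph*),itemsep=1pt}

\begin{document}
\title{Fixed Prices in Large Markets\\ without the Extreme Value Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller posts one price for $k$ identical units and faces $n$ buyers with i.i.d.\ valuations. Correa, Livanos, Pizarro and Verdugo showed that, as $n$ grows, the seller recovers at least a fraction $\rho_k^*$ of the optimal welfare, with $\rho_1^*\approx0.712$, provided that the distribution satisfies the extreme value condition. We determine what holds without this condition. For every distribution with finite mean, every far enough range of market sizes $[N,KN]$ contains one where the fraction is at least $\rho_k^*(1-(D_k+o(1))/\log^2K)$, and our explicit constant $D_k$ is best possible. The geometric mean of the fraction over a long range is also at least $\rho_k^*-o(1)$. The guarantee does not hold at all large $n$ in general: a single light-tailed distribution returns to the classic worst case infinitely often. It does hold at every $n$ when the generalized failure rate is increasing. Finally, we prove a converse to their theorem. The fraction converges to a limit below one only in the Fr\'echet family, and the worst Pareto tail index characterizes the worst case among all distributions.
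\end{abstract}

\section{Introduction}

A fixed price is the simplest way to sell $k$ identical units to $n$ buyers with i.i.d.\ valuations. It always recovers a fraction $1-k^ke^{-k}/k!$ of the optimal welfare, which is $1-1/e$ for one unit, and this is optimal when the distribution may depend on $n$ \cite{Yan,Ehsani,AM}. Correa, Livanos, Pizarro and Verdugo \cite{CLPV}, extending \cite{CPV}, fix the distribution $F$ first and then let $n$ grow. Write $R_k(F,n)$ for the fraction recovered by the best fixed price. Their main theorem states that $\liminf_nR_k(F,n)$ is at least an explicit value $\varphi_k(\alpha)$ when $F$ has extreme type Fr\'echet of parameter $\alpha>1$, and that it equals one for the other two extreme types. The resulting guarantee is $\rho_k^*=\min_\alpha\varphi_k(\alpha)$, and $\rho_1^*\approx 0.712$.

That theorem makes two assumptions: the market is large, and the normalized maximum of the valuations converges in distribution. The second one, the \emph{extreme value condition}, makes a heavy tail look like a Pareto tail with the same parameter at every large scale. In this work we ask how much of the gain is due to the size of the market alone.

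\subsection{Our Results and Contribution}

All our results hold for every $k$. They are collected in Table~\ref{tab}.

\paragraph{Guarantees for Arbitrary Distributions.}
The most direct strengthening of \cite{CLPV} would be $\liminf_nR_k(F,n)\ge\rho_k^*$ for every $F$. This is false: we give one distribution with a sub-Gaussian tail whose limit inferior is $1-k^ke^{-k}/k!$ for all $k$. The guarantee is restored once the market size may vary within a constant factor. Define
\[
\apx_k(F;K)=\liminf_{N\to\infty}\ \max_{N\le n\le KN}R_k(F,n),
\]
so that $\apx_k(F)=\apx_k(F;1)$ is the quantity studied in \cite{CLPV}. Our first main result is
\begin{equation}\label{eq:main}
\inf_F\ \apx_k(F;K)=\rho_k^*\left(1-\frac{D_k+o(1)}{\log^2K}\right)\qquad\text{as }K\to\infty,
\end{equation}
where $F$ ranges over all distributions with finite mean and $D_k$ is explicit. The same method bounds the geometric mean of $R_k(F,n)$ over a long range by $\varphi_k(\alpha)-o(1)$, with $1/\alpha$ equal to the growth exponent of the optimal welfare on that range.

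We also obtain the exact conclusion of \cite{CLPV}, namely $\apx_k(F)\ge\rho_k^*$, under a strictly weaker hypothesis that lets the tail index drift. For distributions with increasing generalized failure rate, the bound $\rho_k^*$ holds for every $n$.

\paragraph{Convergence of the Welfare Ratio.}
Our second main result is a converse. The sequence $R_k(F,n)$ converges if and only if the ratio between a price and the mean valuation of those who accept it converges in the upper tail. In particular, a limit below one forces $F$ into the Fr\'echet family. Moreover, $\limsup_nR_k(F,n)>\rho_k^*$ for every $F$ except those of Fr\'echet type with one specific parameter $\alpha_k$.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Assumption on $F$ & Market sizes & Guarantee & Reference\\\hline\hline
Extreme value condition & all large $n$ & $\rho_k^*$ & \cite{CLPV}\\\hline
Finite mean & best $n\in[N,KN]$ & \eqref{eq:main}, tight & Thms.~\ref{thm:main}(a), \ref{thm:tight}(a)\\
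Finite mean & geometric mean & $\rho_k^*$, tight & Thm.~\ref{thm:main}(b)\\
Finite mean & all large $n$ & $1-k^ke^{-k}/k!$, tight & Thm.~\ref{thm:tight}(b)\\
Condition \eqref{eq:slow} & all large $n$ & $\rho_k^*$, tight & Thm.~\ref{thm:every}(b)\\
Incr.\ generalized failure rate & every $n$ & $\rho_k^*$, tight & Thm.~\ref{thm:every}(a)\\\hline
\end{tabular}
\caption{Welfare guarantees of a fixed price for $k$ units. The mean is finite in every row.}\label{tab}
\end{table}

\subsection{Related Work}

The large market regime for optimal stopping goes back to Kennedy and Kertz \cite{KK}, who proved the guarantee $0.776$ for the optimal dynamic policy. Blumrosen and Holenstein \cite{BH} studied the revenue of posted prices under von Mises conditions. Livanos and Mehta \cite{LM} treated cost minimization, and Kong and Murthy \cite{KM} found the limit ratio of the optimal dynamic policy for $k$ units. All these asymptotic results assume a domain of attraction. For fixed prices, the closest work is \cite{CLPV,CPV}, and the function $\varphi_k$ is theirs. For a fixed $n$, better guarantees are known under other restrictions on the distribution; see \cite{GPZ} for revenue and \cite{GMZ,LMPPV} for threshold rules. Increasing generalized failure rate is a common assumption in pricing \cite{Lar}.

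We borrow several ideas. Deducing regular variation from the convergence of a ratio is known as a Mercerian theorem. The model is the theorem of Drasin and Shea for linear transforms \cite{DS76}, see also \cite[Chapter 5]{BGT}; our ratio is nonlinear because the price is optimized. Lemma~\ref{lem:valley} is a version of their P\'olya peaks of the second kind \cite{DS72}, and peaks of the first kind would already give the qualitative bound $\limsup_nR_k(F,n)\ge\rho_k^*$. Limit sets of rescaled functions are standard in growth theory \cite{Az}. The proof of our key inequality combines the $c$-transform of optimal transport \cite{Vil} with a level-by-level comparison in the spirit of Lorentz's rearrangement inequality \cite{Lor}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $F$ is a distribution on $[0,\infty)$ with finite positive mean, and $n>k\ge1$. Let
\[
Q(q)=F^{-1}(1-q),\qquad H_F(q)=\int_0^{\min\{q,1\}}Q(x)\dd x,\qquad \beta_F(q)=\frac{qQ(q)}{H_F(q)}\in[0,1].
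\]
A fixed price policy chooses $q\in(0,1]$, posts the price $Q(q)$, and serves the first $k$ buyers who accept. Ties are broken by independent coins so that each buyer accepts with probability $q$. No coins are needed for the continuous distributions considered in \cite{CLPV}. We write $\OPT_k(F,n)$ for the expected sum of the $k$ largest valuations. Then $R_k(F,n)$ is the supremum over $q$ of the expected welfare of the policy, divided by $\OPT_k(F,n)$.

The number $\beta_F(q)$ is the price divided by the mean valuation of an accepting buyer. We use the following classic facts; see \cite[Sections 1.5 and 1.6]{BGT} and \cite[Section 1.2]{dHF}. For $\beta\in(0,1)$, we have $\beta_F(q)\to\beta$ as $q\downarrow0$ if and only if $F$ has extreme type Fr\'echet of parameter $\alpha=1/(1-\beta)$. The limit is $1$ for the Gumbel and reversed Weibull types, and it is $0$ for the Fr\'echet type of parameter one. Thus the extreme value condition implies that $\beta_F$ converges.

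For $\beta\in[0,1]$ let
\[
\rho_k(\beta)=\frac{\Gamma(k)}{\Gamma(k+\beta)}\sup_{\lambda>0}\lambda^{\beta-1}\,\EE\min\{k,\Poi(\lambda)\},\qquad \ell(\beta)=\log\rho_k(\beta).
\]
The substitution $x=\lambda^{-1/\alpha}$ shows that $\rho_k(1-1/\alpha)$ is the value $\varphi_k(\alpha)$ of \cite{CLPV}.

\begin{proposition}\label{prop:convex}
The function $\ell$ is continuous on $[0,1]$ and vanishes at both endpoints. On $(0,1)$ it is smooth and satisfies $\ell''>0$.
\end{proposition}

The proof is in Appendix~\ref{app:prelim}. It follows that $\rho_k$ has a unique minimizer $\beta_k\in(0,1)$. With $\psi=\Gamma'/\Gamma$, we set
\[
\rho_k^*=\rho_k(\beta_k),\quad \alpha_k=\frac1{1-\beta_k},\quad \sigma=\psi'(k+\beta_k),\quad \tau=\ell''(\beta_k),\quad D_k=\frac{\pi^2\sigma^2}{2\tau}.
\]
Numerically, $\alpha_1\approx1.66$ and $D_1\approx2.6$. The proofs do not use these values.

\section{Welfare and Revenue Guarantees for Arbitrary Distributions}

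\subsection{Welfare Guarantees}

For integers $M>N>k$, define the geometric mean of the ratio on a logarithmic scale, and the growth exponent of the optimal welfare, by
\begin{align*}
\bar R_k(F;N,M)&=\exp\left(\frac1{\log(M/N)}\sum_{n=N}^{M-1}\log\Big(\frac{n+1}n\Big)\log R_k(F,n)\right),\\
\gamma(F;N,M)&=\frac{\log\big(\OPT_k(F,M)/\OPT_k(F,N)\big)}{\log(M/N)}\in[0,1].
\end{align*}

\begin{theorem}\label{thm:main}
For every $k$ there are a constant $C_k$ and a function $\varepsilon_k(L)$, tending to zero as $L\to\infty$, such that the following holds for every $F$ with finite mean and every integer $N>k$.
\begin{enumerate}
\item For every $K>1$, with $L=\log K$,
\[
\max_{N\le n\le KN}R_k(F,n)\ge\rho_k^*\exp\left(-\frac{D_k+\varepsilon_k(L)}{L^2}-\frac2{\sqrt N}\right).
\]
\item For every integer $M>N$, with $L=\log(M/N)$,
\[
\bar R_k(F;N,M)\ge\rho_k^*e^{-C_k/L}\qquad\text{and}\qquad \bar R_k(F;N,M)\ge\rho_k\big(1-\gamma(F;N,M)\big)-\varepsilon_k(L).
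\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:tight}
The following holds.
\begin{enumerate}
\item Let $0<\delta<D_k$ and $\eta>0$. For every large enough $K$ there is an absolutely continuous $F$ with finite mean such that $\apx_k(F;K)\le\rho_k^*e^{-\delta/\log^2K}$. Moreover, $R_k(F,n)\le\rho_k^*e^{-\delta/\log^2K}$ on a set of $n$ of lower logarithmic density at least $1-\eta$.
\item There is an absolutely continuous $F$ with a sub-Gaussian tail such that $\apx_k(F)=1-k^ke^{-k}/k!$ for every $k$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:main} in Appendix~\ref{app:main} and Theorem~\ref{thm:tight} in Appendix~\ref{app:tight}. Their parts (a) together give \eqref{eq:main}. We do not determine $\inf_F\apx_k(F;K)$ exactly for a given $K>1$.

Theorem~\ref{thm:tight} shows that the bound $\rho_k^*$ cannot hold for all large $n$, or even for most of them, without some hypothesis. The next theorem shows that a one-sided hypothesis is enough. Recall that a distribution with density $f$ has \emph{increasing generalized failure rate} if $xf(x)/(1-F(x))$ is non-decreasing on its support interval.

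\begin{theorem}\label{thm:every}
Let $F$ have finite mean.
\begin{enumerate}
\item If $\beta_F$ is non-increasing on $(0,1)$, then $R_k(F,n)\ge\rho_k^*$ for every $n>k$. This applies to every $F$ with increasing generalized failure rate.
\item We have $\apx_k(F)\ge\rho_k^*$ whenever
\begin{equation}\label{eq:slow}
\liminf_{q\downarrow0}\ \inf_{1/2\le x\le1}\big(\beta_F(xq)-\beta_F(q)\big)\ge0 .
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:every}. Condition \eqref{eq:slow} holds whenever $\beta_F$ converges, and hence under the extreme value condition. It also holds when $\beta_F(q)=\frac12+\frac14\sin\log\log(9/q)$, which corresponds to a distribution with no extreme type. The Pareto distribution of parameter $\alpha_k$ shows that the constant $\rho_k^*$ cannot be improved in Theorems~\ref{thm:main}(b) and~\ref{thm:every}.

\subsection{Revenue Guarantees}

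A distribution is \emph{regular} if its virtual valuation $\phi_F(x)=x-(1-F(x))/f(x)$ is non-decreasing on its support interval. Let $F_\phi^+$ be the distribution of $\max\{0,\phi_F(X)\}$, where $X$ is distributed according to $F$. The revenue guarantees of \cite{CLPV} require $F_\phi^+$ to satisfy the extreme value condition. We need no condition on the tail.

\begin{corollary}
For every regular $F$ with finite mean, Theorem~\ref{thm:main} remains true when welfare is replaced by revenue and $\OPT_k$ by the revenue of the optimal auction.
\end{corollary}

\begin{proof}
The revenue curve $qQ(q)$ is concave, tends to zero at zero, and has derivative $\phi_F(Q(q))$. Hence $H_{F_\phi^+}(q)=\max_{x\le q}xQ(x)$ for $q\le 1$. By Myerson's theorem \cite{Mye}, the optimal revenue is $\OPT_k(F_\phi^+,n)$. The price $Q(q)$ earns $qQ(q)\cdot\EE\min\{k,\mathrm{Bin}(n,q)\}/q$, and the second factor is non-increasing in $q$. Replacing $qQ(q)$ by $H_{F_\phi^+}(q)$ therefore leaves the supremum over $q$ unchanged. So the revenue ratio equals $R_k(F_\phi^+,n)$.
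\end{proof}

\section{Convergence of the Welfare Ratio in Large Markets}

Our last theorem identifies all the distributions for which the large market ratio exists, and all the worst ones.

\begin{theorem}\label{thm:converse}
Let $F$ have finite mean.
\begin{enumerate}
\item The sequence $R_k(F,n)$ converges if and only if $\beta_F(q)$ converges as $q\downarrow0$. If $\beta_F(q)\to\beta$, then $R_k(F,n)\to\rho_k(\beta)$. In particular, $R_k(F,n)$ has a limit smaller than one if and only if $F$ has extreme type Fr\'echet of parameter $\alpha>1$.
\item We have $\limsup_nR_k(F,n)\ge\rho_k^*$, with equality if and only if $F$ has extreme type Fr\'echet of parameter $\alpha_k$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:converse}. The value of the limit under the extreme value condition is the formula of \cite{CLPV}; the main new content is the two ``only if'' statements. The condition in (a) does not involve $k$, so convergence for one number of units implies convergence for all of them.

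\appendix

\section{Welfare Guarantees: Proof of Theorem \ref{thm:main}}\label{app:main}

We write $\ell^*=\ell(\beta_k)$. The letter $C$ denotes a constant that depends only on $k$ and may change from line to line. Integrals $\int_0^x$ are oriented, so $\int_0^x=-\int_x^0$ when $x<0$.

\subsection{The Logarithmic Scale: Technical Preliminaries}\label{app:prelim}

Let $G_x$ be a Gamma variable with shape $x$ and scale one. Put $G=G_k$ and $Z=\log G$. We have $\EE\min\{\lambda,G\}=\EE\min\{k,\Poi(\lambda)\}$, since both sides vanish at zero and have derivative $\PP(G>\lambda)$. At $\lambda=k$ the common value is $k(1-k^ke^{-k}/k!)$. Define
\[
c(z)=-\log\EE\min\{1,Ge^{-z}\},\qquad \hat c(\beta)=\sup_z\,\{\beta z-c(z)\},\qquad \Lambda(\beta)=\log\EE G^\beta=\log\frac{\Gamma(k+\beta)}{\Gamma(k)}.
\]
Then $\ell=\hat c-\Lambda$. Also $c(z)\ge\max\{0,z-\log k\}$, and the gap tends to zero as $z\to\pm\infty$.

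\begin{lemma}\label{lem:c}
The function $c$ is smooth with $c''>0$, and $c'$ is a bijection from $\RR$ to $(0,1)$. Its inverse $u$ satisfies $|u(\theta)|\le C-\log\min\{\theta,1-\theta\}$. Moreover, $c''<k-\frac12+c'$.
\end{lemma}

\begin{proof}
Put $\lambda=e^z$ and
\[
I(\lambda)=\int_0^1y^ke^{\lambda(1-y)}\dd y,\qquad J(\lambda)=\int_1^\infty y^{k-1}e^{-\lambda(y-1)}\dd y .
\]
If $p$ is the density of $G$, then $\EE(G\one\{G\le\lambda\})=\lambda^2p(\lambda)I$ and $\lambda\PP(G>\lambda)=\lambda^2p(\lambda)J$. These two terms add up to $\EE\min\{\lambda,G\}$. Differentiating $c(z)=z-\log\EE\min\{\lambda,G\}$ gives
\begin{equation}\label{eq:cprime}
\beta:=c'(z)=\frac I{I+J},\qquad c''(z)=\frac1{I+J}-\beta(1-\beta).
\end{equation}
Since $I'>0$ and $J'<0$, we have $c''>0$. Next,
\[
\frac1{k+1}+\frac\lambda{(k+1)(k+2)}\le I\le e^\lambda,\qquad J\ge\frac1\lambda .
\]
Hence $c'(z)\le I/J\le Ce^z$ for $z\le0$, and $1-c'(z)\le J/I\le Ce^{-z}$ for $z\ge0$. This proves that $c'$ is onto $(0,1)$, and it gives the bound on $u$.

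The same inequalities give $I+J\ge\frac1{k+1}+\frac2{\sqrt{(k+1)(k+2)}}>\frac3{k+2}\ge\frac1k$. So $c''<k$, which proves the last claim when $\beta\ge\frac12$. When $\beta<\frac12$, we use $1/(I+J)=\beta/I\le\beta(k+1)$ to get $c''\le\beta(k+\beta)<\frac k2+\beta\le k-\frac12+\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
We have $\hat c(0)=0=\Lambda(0)$ and $\hat c(1)=\log k=\Lambda(1)$. By Legendre duality, $\hat c$ is continuous on $[0,1]$ and $\hat c'=u$ on $(0,1)$. Thus
\[
\ell'(\beta)=u(\beta)-\psi(k+\beta),\qquad \ell''(\beta)=\frac1{c''(u(\beta))}-\psi'(k+\beta).
\]
For $x\ge1$ we have $\psi'(x)=\sum_{j\ge0}(x+j)^{-2}<\sum_{j\ge0}((x+j)^2-\frac14)^{-1}=1/(x-\frac12)$. Lemma~\ref{lem:c} now gives $\ell''>0$.
\end{proof}

Let $\calH$ be the set of functions $h(t)=\log H(e^t)$, where $H:(0,\infty)\to(0,\infty)$ is concave and non-decreasing. Every $h\in\calH$ is non-decreasing and $1$-Lipschitz. The set $\calH$ is closed under translations, addition of constants, and pointwise limits. For $h\in\calH$ define
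\[
a_h(s)=\sup_t\,\{h(t)-c(t-s)\},\qquad b_h(s)=\log\EE e^{h(s+Z)},\qquad r_h=a_h-b_h .
\]
The function $r_h$ commutes with translations of $h$ and ignores additive constants. If $h(t)=\beta t$, then $r_h\equiv\ell(\beta)$. We put $h_F(t)=\log H_F(e^t)$, so that $h_F'(t)=\beta_F(e^t)$ for almost every $t<0$.

\begin{lemma}\label{lem:basic}
For $h\in\calH$ the following holds.
\begin{enumerate}
\item The functions $a_h$ and $b_h$ are non-decreasing and $1$-Lipschitz. The function $r_h$ is $1$-Lipschitz, and $\log(1-k^ke^{-k}/k!)\le r_h\le0$.
\item For each $s$, the value $r_h(s)$ is continuous in $h$ under locally uniform convergence.
\item If $a_h$ is differentiable at $s$ and $a_h'(s)\in(0,1)$, then the supremum defining $a_h(s)$ is attained at $t=s+u(a_h'(s))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The monotonicity and Lipschitz claims follow from $a_h(s)=\sup_z\{h(s+z)-c(z)\}$ and the definition of $b_h$. Concavity gives
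\begin{equation}\label{eq:conc}
H(x)\ge H(q)\min\{1,x/q\}\qquad\text{for all }x,q>0,
\end{equation}
so $b_h\ge a_h$. By Jensen's inequality, $b_h(s)\le h(s+\log k)\le a_h(s)+c(\log k)$, which is the lower bound.

(b) Since $0\le h'\le1$, restricting the supremum over $z$ to $[-T,T]$ changes it by at most $\max\{c(-T),\,c(T)-T+\log k\}$. This tends to zero as $T\to\infty$, uniformly in $h$. So $a_h(s)$ is continuous in $h$. For $b_h(s)$ use dominated convergence, with $e^{h(s+Z)-h(s)}\le\max\{1,G\}$.

(c) Take a maximizing sequence $t_j$ that converges to some $t\in[-\infty,\infty]$. For every $y$,
\[
a_h(y)-a_h(s)\ge\lim_j\,\big(c(t_j-s)-c(t_j-y)\big).
\]
The right side is $0$ if $t=-\infty$ and $y-s$ if $t=\infty$. These cases would force $a_h'(s)=0$ or $a_h'(s)=1$. So $t$ is a finite maximizer. Both sides vanish at $y=s$, and comparing their derivatives there gives $a_h'(s)=c'(t-s)$.
\end{proof}

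The next lemma shows that $r_{h_F}$ approximates the welfare ratio, uniformly in $F$. Large markets correspond to $s\to-\infty$. Let $U$ be the $k$-th smallest of $n-1$ independent uniform variables on $[0,1]$.

\begin{lemma}\label{lem:poisson}
We have $\OPT_k(F,n)=n\,\EE H_F(U)$ and
\begin{equation}\label{eq:exact}
R_k(F,n)=\sup_{q>0}\frac{H_F(q)\,\EE\min\{1,U/q\}}{\EE H_F(U)} .
\end{equation}
Both $|\log R_k(F,n)-r_{h_F}(-\log n)|$ and $|\log(\OPT_k(F,n)/n)-b_{h_F}(-\log n)|$ are at most $1/\sqrt n$.
\end{lemma}

\begin{proof}
A buyer with quantile $x$ is among the $k$ highest with probability $\PP(U>x)$. Hence
\[
\OPT_k(F,n)=n\int_0^1Q(x)\PP(U>x)\dd x=n\,\EE H_F(U).
\]
Applied to Bernoulli valuations, this gives $\EE\min\{k,\mathrm{Bin}(n,q)\}=n\,\EE\min\{q,U\}$. The welfare of the policy $q$ is this number times $H_F(q)/q$. Values $q>1$ in \eqref{eq:exact} do no better than $q=1$, so \eqref{eq:exact} follows.

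The variable $U$ is $\mathrm{Beta}(k,n-k)$. If $G_n$ is independent of $U$, then $UG_n$ has the law of $G$. For a non-negative, non-decreasing and concave $g$, inequality \eqref{eq:conc} and Jensen's inequality give
\[
\EE\min\{1,G_n/n\}\cdot\EE g(U)\le\EE g(G/n)\le\EE g(U).
\]
The first factor is $1-n^ne^{-n}/n!\ge1-1/\sqrt{2\pi n}\ge e^{-1/\sqrt n}$. Now take $g=H_F$ and $g(x)=\min\{1,x/q\}$.
\end{proof}

Since $U$ decreases stochastically with $n$, the quantity $\OPT_k(F,n)/n$ is non-increasing. As $\OPT_k(F,n)$ is non-decreasing, this confirms that $\gamma(F;N,M)\in[0,1]$.

Finally, let $\Omega(F)\subseteq\calH$ be the set of locally uniform limits of $h_F(s_j+\cdot)-h_F(s_j)$ along sequences $s_j\to-\infty$.

\begin{lemma}\label{lem:omega}
The set $\Omega(F)$ is non-empty, compact, and invariant under the maps $h\mapsto h(s+\cdot)-h(s)$. The limit points of $\log R_k(F,n)$ are exactly the values $r_h(s)$ with $h\in\Omega(F)$ and $s\in\RR$. We have $\Omega(F)=\{t\mapsto\beta t\}$ if and only if $\beta_F(q)\to\beta$.
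\end{lemma}

\begin{proof}
The first claim follows from the Arzel\`a--Ascoli theorem and the definition. The second follows from Lemmas~\ref{lem:basic} and~\ref{lem:poisson}, because $\log(n+1)-\log n\to0$. If $\beta_F(q)\to\beta$, then $h_F'\to\beta$ at $-\infty$, and every limit is $\beta t$. Conversely, if $\Omega(F)=\{\beta t\}$, the concave functions $x\mapsto H_F(qx)/H_F(q)$ converge to $x^\beta$. Their right derivatives at $x=1$, which equal $\beta_F(q)$, then converge to $\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The main technical lemma bounds the ratio at one market size in terms of the slopes of $a_h$ at nearby sizes.

\begin{lemma}\label{lem:key}
There is a measurable function $W:[0,1]\times\RR\to\RR$, depending only on $k$, such that
\begin{equation}\label{eq:key}
r_h(s)\ge\ell^*+\int_\RR W\big(a_h'(s+y),y\big)\dd y\qquad\text{for all }h\in\calH\text{ and }s\in\RR .
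\end{equation}
It satisfies $|W(\beta,y)|\le C|\beta-\beta_k|e^{-|y|/2}$ and
\[
\int_\RR W(\beta,y)\dd y=\ell(\beta)-\ell^*,\qquad S(\beta):=-\int_\RR yW(\beta,y)\dd y=\frac\sigma2(\beta-\beta_k)+o(|\beta-\beta_k|).
\]
\end{lemma}

We first derive the theorem, and we prove the lemma in Appendix~\ref{app:key}. For a bounded weight $w\ge0$ with compact support, \eqref{eq:key} and Fubini's theorem give
\begin{equation}\label{eq:weighted}
\int_\RR w(s)\big(r_h(s)-\ell^*\big)\dd s\ge\int_\RR\int_\RR W\big(a_h'(x),y\big)\,w(x-y)\dd y\dd x .
\end{equation}
By Proposition~\ref{prop:convex}, there is $m>0$ such that $\ell(\beta)-\ell^*\ge2m(\beta-\beta_k)^2$ on $[0,1]$.

\begin{lemma}\label{lem:sine}
Let $h\in\calH$, $s_0\in\RR$ and $L\ge1$. Let $w(s)=\sin^2(\pi(s-s_0)/L)$ on $[s_0,s_0+L]$, and $w=0$ elsewhere. Then
\begin{align}
\int w\,(r_h-\ell^*)&\ge m\int w\,(a_h'-\beta_k)^2-\frac CL,\label{eq:stable}\\
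\int w\,(r_h-\ell^*)&\ge-\frac{D_k+o(1)}{2L}\qquad\text{as }L\to\infty,\text{ uniformly in }h\text{ and }s_0.\label{eq:sharp}
\end{align}
\end{lemma}

\begin{proof}
The derivative $w'$ is Lipschitz with constant $2\pi^2/L^2$. Hence $|w(x-y)-w(x)+yw'(x)|\le\pi^2y^2/L^2$. The left side vanishes when $|y|$ is smaller than the distance $\Delta(x)$ from $x$ to $[s_0,s_0+L]$. By Lemma~\ref{lem:key}, for every $\beta\in[0,1]$,
\[
\int_\RR W(\beta,y)w(x-y)\dd y\ge w(x)(\ell(\beta)-\ell^*)+w'(x)S(\beta)-\frac{C|\beta-\beta_k|}{L^2}e^{-\Delta(x)/4}.
\]
So the points $x$ outside the interval contribute at least $-C/L^2$ to \eqref{eq:weighted}. For $x=s_0+L\xi$ with $\xi\in(0,1)$, the right side above equals
\[
E_L(\xi,\beta)=\sin^2(\pi\xi)(\ell(\beta)-\ell^*)+\frac{2\pi}L\sin(\pi\xi)\cos(\pi\xi)S(\beta)-\frac{C|\beta-\beta_k|}{L^2}.
\]
Since $|S(\beta)|\le C|\beta-\beta_k|$, completing the square gives
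\begin{equation}\label{eq:square}
E_L(\xi,\beta)\ge m\sin^2(\pi\xi)(\beta-\beta_k)^2-C/L^2 .
\end{equation}
Integrating over $x$ proves \eqref{eq:stable}.

Now fix $\xi$. We have $E_L(\xi,\beta_k)=0$, so by \eqref{eq:square} the infimum over $\beta$ may be restricted to $\beta=\beta_k+z/L$ with $z$ in a bounded set independent of $L$. Expanding $\ell$ and $S$ around $\beta_k$ gives
\[
\lim_{L\to\infty}L^2\inf_\beta E_L(\xi,\beta)=\min_{z\in\RR}\Big\{\frac\tau2\sin^2(\pi\xi)z^2+\pi\sigma\sin(\pi\xi)\cos(\pi\xi)z\Big\}=-D_k\cos^2(\pi\xi).
\]
By \eqref{eq:square}, the quantities $L^2\inf_\beta E_L(\xi,\beta)$ lie in $[-C,0]$. They do not depend on $h$ or $s_0$. Bounded convergence and $\int_0^1\cos^2(\pi\xi)\dd\xi=\frac12$ give \eqref{eq:sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h=h_F$.

(a) Apply \eqref{eq:sharp} with $s_0=-\log(KN)$. Since $\int w=L/2$, there is $s\in[-\log(KN),-\log N]$ with $r_h(s)\ge\ell^*-(D_k+o(1))/L^2$. The integer $n=\lfloor e^{-s}\rfloor$ lies in $[N,KN]$ and satisfies $|s+\log n|\le1/N$. Lemmas~\ref{lem:basic}(a) and~\ref{lem:poisson} give $\log R_k(F,n)\ge r_h(s)-2/\sqrt N$. This proves the claim for $L\ge1$. For $L<1$ it follows from Lemma~\ref{lem:basic}(a) by taking $\varepsilon_k(L)$ large enough.

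(b) Let $w$ be the indicator of $A=[-\log M,-\log N]$. Then $\int|w(x-y)-w(x)|\dd x\le2|y|$. So replacing $w(x-y)$ by $w(x)$ in \eqref{eq:weighted} changes the right side by at most $C$. By Jensen's inequality,
\[
\int_Ar_h\ge\int_A\ell(a_h')-C\ge L\,\ell(\bar\beta)-C,\qquad\text{where }\bar\beta=\frac{a_h(-\log N)-a_h(-\log M)}L .
\]
On $[-\log(n+1),-\log n]$ we have $r_h\le\log R_k(F,n)+2/\sqrt n$. Since $\sum_nn^{-3/2}<\infty$, it follows that
\[
\log\bar R_k(F;N,M)\ge\ell(\bar\beta)-C/L\ge\ell^*-C/L.
\]
By Lemmas~\ref{lem:basic}(a) and~\ref{lem:poisson}, $|a_h(-\log n)-\log(\OPT_k(F,n)/n)|\le2$. Hence $|\bar\beta-(1-\gamma(F;N,M))|\le4/L$. The second inequality in (b) now follows from the uniform continuity of $\ell$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}\label{app:key}

By translation we may assume $s=0$. Write $a=a_h$. For $\theta\in(0,1)$ and $\nu\in[0,1]$, define
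\[
g_\theta(x)=\int_0^x\one\{a'(y)>\theta\}\dd y,\qquad h_\nu(t)=a(0)+\int_0^\nu g_\theta\big(t-u(\theta)\big)\dd\theta,\qquad Y_\theta=\log G_{k+\theta}-u(\theta).
\]
Each $g_\theta$ is non-decreasing and $1$-Lipschitz, and $u$ is integrable by Lemma~\ref{lem:c}. So $h_\nu$ is finite and $\nu$-Lipschitz. We first show that $h_1$ dominates $h$. We then bound the growth of the optimal welfare along the path from the constant $h_0$ to $h_1$.

\paragraph{Step 1: $h\le h_1$.}
Fix $t$ and let $f(y)=a(y)+c(t-y)$. The definition of $a$ gives $f(y)\ge h(t)$ for every $y$. Moreover,
\[
f(y)=\sup_{t'}\,\{h(t')+c(t-y)-c(t'-y)\}.
\]
Since $c$ is convex, the expression in braces is non-decreasing in $y$ when $t'\ge t$, and non-increasing when $t'\le t$. So $f$ is the maximum of a non-decreasing and a non-increasing function. Hence there is $y_0\in[-\infty,\infty]$ such that $f$ is non-increasing to the left of $y_0$ and non-decreasing to its right. As $f$ is Lipschitz,
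\[
\inf f=f(0)-\int_0^\infty(f')^-\dd y-\int_{-\infty}^0(f')^+\dd y .
\]
We substitute $f'(y)=a'(y)-c'(t-y)$ and $f(0)=a(0)+\int_0^\infty c'(t-y)\dd y$ to obtain
\[
\inf f=a(0)+\int_0^\infty\min\{a'(y),c'(t-y)\}\dd y-\int_{-\infty}^0\big(a'(y)-c'(t-y)\big)^+\dd y .
\]
Note that $y<t-u(\theta)$ if and only if $\theta<c'(t-y)$. Exchanging the two integrals in the definition of $h_1(t)$ therefore gives the same expression. Thus $h_1(t)=\inf f\ge h(t)$.

\paragraph{Step 2: interpolation.}
Let $\Phi(\nu)=\log\EE e^{h_\nu(Z)}$. Then $\Phi(0)=a(0)$, and $\Phi(1)\ge b_h(0)$ by Step 1. We have $|g_\nu(z-u(\nu))|\le|z|+|u(\nu)|$ and $h_\nu(z)\le a(0)+C+z^+$. So Fubini's theorem shows that $\Phi$ is absolutely continuous and that, for almost every $\nu$,
\[
\Phi'(\nu)=\frac{\EE\big[g_\nu(Z-u(\nu))\,e^{h_\nu(Z)}\big]}{\EE\, e^{h_\nu(Z)}}
=\frac{\EE\big[g_\nu(Z_\nu-u(\nu))\,e^{h_\nu(Z_\nu)-\nu Z_\nu}\big]}{\EE\, e^{h_\nu(Z_\nu)-\nu Z_\nu}} .
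\]
Here $Z_\nu=\log G_{k+\nu}$, whose law is that of $Z$ tilted by $e^{\nu Z}$. The function $g_\nu$ is non-decreasing, while $z\mapsto e^{h_\nu(z)-\nu z}$ is non-increasing. The two factors therefore have non-positive covariance, and $\Phi'(\nu)\le\EE g_\nu(Y_\nu)$. Integrating over $\nu$ yields
\begin{equation}\label{eq:master}
-r_h(0)=b_h(0)-a(0)\le\int_0^1\EE\int_0^{Y_\theta}\one\{a'(y)>\theta\}\dd y\dd\theta .
\end{equation}

\paragraph{Step 3: the kernel.}
Let $\kappa_\theta(y)=\PP(Y_\theta>y)-\one\{y<0\}$. Then $\EE\int_0^{Y_\theta}v=\int_\RR\kappa_\theta v$ for every bounded measurable $v$, and
\[
\int_\RR\kappa_\theta(y)\dd y=\EE Y_\theta=\psi(k+\theta)-u(\theta)=-\ell'(\theta),\qquad\int_\RR y\kappa_\theta(y)\dd y=\tfrac12\EE Y_\theta^2 .
\]
The moments $\EE G_{k+\theta}^{\pm1/2}$ are bounded for $\theta\in[0,1]$. By Markov's inequality, $|\kappa_\theta(y)|\le Ce^{|u(\theta)|/2}e^{-|y|/2}$. By Lemma~\ref{lem:c}, the function $e^{|u(\theta)|/2}$ is integrable on $(0,1)$ and bounded near $\beta_k$. Define
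\[
W(\beta,y)=-\int_{\beta_k}^\beta\kappa_\theta(y)\dd\theta .
\]
The bound on $|W|$ and the value of $\int W\dd y$ follow. We also get $S(\beta)=\frac12\int_{\beta_k}^\beta\EE Y_\theta^2\dd\theta$. Since $\EE Y_{\beta_k}=-\ell'(\beta_k)=0$, we have $\EE Y_{\beta_k}^2=\operatorname{Var}(\log G_{k+\beta_k})=\sigma$, which gives the expansion of $S$. Finally, the right side of \eqref{eq:master} equals
\[
\int_\RR\int_0^{a'(y)}\kappa_\theta(y)\dd\theta\dd y=-\int_0^{\beta_k}\ell'(\theta)\dd\theta-\int_\RR W(a'(y),y)\dd y=-\ell^*-\int_\RR W(a'(y),y)\dd y .
\]
This is \eqref{eq:key}.\qed

\section{Tightness: Proof of Theorem \ref{thm:tight}}\label{app:tight}

\begin{proof}[Proof of Theorem \ref{thm:tight}(a)]
Fix $\delta'\in(\delta,D_k)$ and let
\[
f(\xi)=\sqrt{\frac{2\delta'}\tau}\,\tan\left(\frac{\sqrt{2\delta'\tau}}\sigma\Big(\xi-\frac12\Big)\right),\qquad \xi\in[0,1].
\]
The condition $\delta'<D_k$ keeps the argument of the tangent inside $(-\pi/2,\pi/2)$. The function satisfies $\sigma f'=2\delta'+\tau f^2$ on $[0,1]$. Extend it to a smooth function on $\RR$ with period $1+\eta$. With $L=\log K$, define
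\[
h(t)=\beta_kt+\int_0^{t/L}f(\xi)\dd\xi .
\]
In this proof, the constants in $O(\cdot)$ may depend on $f$ and $k$, but not on $L$ or $\xi$.

We have $h'=\beta_k+O(1/L)$ and $h''=O(1/L^2)$. So for large $L$, the slope $h'$ stays in a compact subset of $(0,1)$ and $h''<h'(1-h')$. It follows that $H(q)=e^{h(\log q)}$ satisfies $H(0+)=0$, $H'>0$ and $H''<0$. Thus $h\in\calH$, and $Q=H'$ on $(0,1]$ defines an absolutely continuous $F$ with finite mean and $h_F(t)=h(\min\{t,0\})$.

Let $s=L\xi$ with $\xi\in[0,1]$, and let $\beta=h'(s)=\beta_k+f(\xi)/L$. For all $z\in\RR$,
\[
h(s+z)-h(s)=\beta z+\frac{f'(\xi)z^2}{2L^2}+O\Big(\frac{|z|^3}{L^3}\Big).
\]
The supremum of $h(s+z)-c(z)$ is attained at a point where $c'(z)=h'(s+z)$, hence at $z=u(\beta_k)+O(1/L)$. Therefore
\[
a_h(s)-h(s)\le\hat c(\beta)+\frac{f'(\xi)}{2L^2}u(\beta_k)^2+O(L^{-3}).
\]
Tilting by $e^{\beta Z}$ and applying Jensen's inequality gives
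\[
b_h(s)-h(s)\ge\Lambda(\beta)+\frac{f'(\xi)}{2L^2}\EE\big[(\log G_{k+\beta})^2\big]+O(L^{-3}).
\]
The last expectation is $u(\beta_k)^2+\sigma+O(1/L)$. Subtracting, we find that for large $L$,
\[
r_h(s)\le\ell(\beta)-\frac{\sigma f'(\xi)}{2L^2}+O(L^{-3})=\ell^*+\frac{\tau f(\xi)^2-\sigma f'(\xi)}{2L^2}+O(L^{-3})=\ell^*-\frac{\delta'}{L^2}+O(L^{-3}).
\]
Hence $\max_{[0,L]}r_h<\ell^*-\delta/L^2$ for large $L$.

Fix such an $L$, and let $s_j=-j(1+\eta)L$. By periodicity, $h_F(s_j+\cdot)-h_F(s_j)\to h$ locally uniformly. We apply Lemmas~\ref{lem:basic} and~\ref{lem:poisson} with $N_j=\lceil e^{-s_j-L}\rceil$. For all large $j$, they give $\log R_k(F,n)\le\ell^*-\delta/L^2$ for every $n\in[N_j,KN_j]$. The union of these ranges has logarithmic density $1/(1+\eta)\ge1-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}(b)]
The idea is to place the classic worst case, for which $H$ is affine, at infinitely many separated scales. Let $q_j=\exp(-(j!)^2)$, and let $X_0$ have upper quantile function $\sum_{j\ge1}j!\,\one\{q<q_j\}$. For $2\cdot j!\le x<2(j+1)!$ we have $\PP(X_0>x)\le q_{j+1}\le e^{-x^2/4}$. Let $F$ be the distribution of $X_0$ plus an independent uniform variable on $[0,1]$. It is absolutely continuous and sub-Gaussian, and
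\[
0\le H_F(q)-\sum_{j\ge1}j!\min\{q,q_j\}\le q .
\]
Put $x_j=(j+1)q_{j+1}$. For fixed $x>0$ and large $j$, we have $q_{j+1}<x_jx<q_j$. Therefore
\[
H_F(x_jx)=x_jx\Big(O(1)+\sum_{i\le j}i!\Big)+\sum_{i>j}i!\,q_i=(1+o(1))\,(j+1)!\,q_{j+1}\,(x+1).
\]
So $\Omega(F)$ contains $h(t)=\log((1+e^t)/2)$.

Fix $k$. We have
\[
e^{r_h(s)}=\frac{\sup_{\lambda>0}(1+e^s\lambda)e^{-c(\log\lambda)}}{1+e^sk}.
\]
By \eqref{eq:cprime}, the derivative in $\lambda$ of the function being maximized has the sign of $e^s-I(\lambda)/(\lambda J(\lambda))$. The function $I$ is increasing, and $\lambda J(\lambda)=\int_0^\infty(1+z/\lambda)^{k-1}e^{-z}\dd z$ is non-increasing. So for $e^s=I(k)/(kJ(k))$ the supremum is attained at $\lambda=k$, and
\[
e^{r_h(s)}=e^{-c(\log k)}=1-k^ke^{-k}/k!.
\]
By Lemmas~\ref{lem:omega} and~\ref{lem:basic}(a), this value is the smallest limit point of $R_k(F,n)$.
\end{proof}

\section{Guarantees at Every Market Size: Proof of Theorem \ref{thm:every}}\label{app:every}

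We use Pr\'ekopa's theorem \cite{Pre}: integrating a log-concave function on $\RR^2$ over one variable gives a log-concave function.

\begin{lemma}\label{lem:concave}
Let $h(t)=\log H(e^t)\in\calH$ be concave, and let $V$ be either $G$ or the variable $U$ of Lemma~\ref{lem:poisson}. Then $\sup_{q>0}H(q)\,\EE\min\{1,V/q\}\ge\rho_k^*\,\EE H(V)$.
\end{lemma}

\begin{proof}
In both cases $\log V$ has a log-concave density. By Pr\'ekopa's theorem, $c_V(t)=-\log\EE\min\{1,Ve^{-t}\}$ is convex. It is differentiable, and its derivative rises from $0$ at $-\infty$ to $1$ at $+\infty$.

If the concave function $h-c_V$ has no maximizer, then it is monotone. Since $h'$ is non-increasing with values in $[0,1]$, this forces $h'\equiv0$ or $h'\equiv1$. In these cases the supremum equals $\EE H(V)$.

Otherwise, let $t_0=\log q_0$ be a maximizer, and let $\beta=c_V'(t_0)$. Then $\beta$ is a supergradient of $h$ at $t_0$, so $\EE H(V)\le H(q_0)q_0^{-\beta}\EE V^\beta$. Also $t_0$ maximizes $\beta t-c_V(t)$. Hence
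\[
\frac{H(q_0)\,\EE\min\{1,V/q_0\}}{\EE H(V)}\ge\frac{P_V}{\EE V^\beta},\qquad\text{where }P_V=\sup_{q>0}q^\beta\,\EE\min\{1,V/q\}.
\]
For $V=G$ the right side is $\rho_k(\beta)$. For $V=U$, write $G=UG_n$ with independent factors. Conditioning on $G_n$ gives $P_G\le P_U\,\EE G_n^\beta$, while $\EE G^\beta=\EE U^\beta\,\EE G_n^\beta$. So the right side is at least $\rho_k(\beta)$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
(a) If $\beta_F$ is non-increasing, then $h_F$ is concave. The claim follows from \eqref{eq:exact} and Lemma~\ref{lem:concave} with $V=U$.

If $F$ has increasing generalized failure rate, then $y\mapsto\log(1-F(e^y))$ is concave and decreasing on the logarithm of the support. Its inverse $t\mapsto\log Q(e^t)$ is then concave. By Pr\'ekopa's theorem, $H_F(e^t)=\int_{-\infty}^{\min\{t,0\}}Q(e^y)e^y\dd y$ is log-concave in $t$. So $\beta_F$ is non-increasing.

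(b) Fix $T>0$. Applying \eqref{eq:slow} a bounded number of times shows that $h_F'(s+t_1)\ge h_F'(s+t_2)-o(1)$ as $s\to-\infty$, uniformly for $-T\le t_1\le t_2\le T$, where we use right derivatives. After integrating and passing to the limit, we see that every $h\in\Omega(F)$ has non-increasing increments. So $h$ is concave. Lemma~\ref{lem:concave} with $V=G$ gives $r_h(0)\ge\ell^*$, and Lemma~\ref{lem:omega} concludes the proof.
\end{proof}

\section{Convergence of the Welfare Ratio: Proof of Theorem \ref{thm:converse}}\label{app:converse}

Write $\Omega=\Omega(F)$. We need one more lemma.

\begin{lemma}\label{lem:valley}
Suppose that $\Omega$ contains the linear functions $\beta_-t$ and $\beta_+t$, and let $\beta_-<\beta<\beta_+$. Then there is $h\in\Omega$ with $h(t)\ge\beta t$ for all $t$.
\end{lemma}

\begin{proof}
Let $f(t)=h_F(t)-\beta t$. For each $j$, choose $y_j<-2j$ and then $x_j<y_j-2j$ such that, for all $|z|\le j$,
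\[
|f(y_j+z)-f(y_j)-(\beta_+-\beta)z|\le1,\qquad|f(x_j+z)-f(x_j)+(\beta-\beta_-)z|\le1 .
\]
Let $t_j$ minimize $f$ on $[x_j-j,\,y_j+j]$. For large $j$ and $j/2\le z\le j$, we have $f(y_j+z)>f(y_j)$ and $f(x_j-z)>f(x_j)$. So $t_j$ is at distance at least $j/2$ from both endpoints, and $t_j\to-\infty$. Any subsequential limit of $h_F(t_j+\cdot)-h_F(t_j)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}(a)]
If $\beta_F(q)\to\beta$, then $R_k(F,n)\to\rho_k(\beta)$ by Lemma~\ref{lem:omega}. Conversely, suppose that $R_k(F,n)\to\rho$. Then $r_h\equiv\log\rho$ for every $h\in\Omega$. By Lemma~\ref{lem:omega}, it suffices to show that $\Omega$ consists of one linear function. The last sentence of (a) then follows from the facts in Section~\ref{sec:prelim}, since $\rho_k(\beta)<1$ exactly when $0<\beta<1$.

\paragraph{The case $\rho<1$.}
For $h\in\calH$, we can differentiate $b_h$ through either the Gamma density or $h$. This shows that $b_h$ is continuously differentiable and that
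\begin{equation}\label{eq:bprime}
b_h'(s)=\frac{\EE\big[(G-k)e^{h(s+Z)}\big]}{\EE\, e^{h(s+Z)}}=\frac{\EE\big[h'(s+Z)e^{h(s+Z)}\big]}{\EE\, e^{h(s+Z)}} .
\end{equation}
By the first formula, $h\mapsto b_h'(0)$ is continuous. Let $\beta_-$ and $\beta_+$ be its minimum and maximum on $\Omega$, attained at $h_-$ and $h_+$. By invariance, $\beta_-\le b_h'(s)\le\beta_+$ for all $h\in\Omega$ and all $s$.

The variable $Z$ has a positive density on $\RR$. If $\beta_+=1$, the second formula would give $h_+'=1$ almost everywhere, and then $\rho=\rho_k(1)=1$. So $\beta_+<1$, and likewise $\beta_->0$.

Let $h\in\Omega$. Since $a_h=b_h+\log\rho$, the derivative $a_h'$ is continuous with values in $[\beta_-,\beta_+]$. By Lemma~\ref{lem:basic}(c), the point $t_h(s)=s+u(a_h'(s))$ attains the supremum in $a_h(s)$. The map $t_h$ is continuous and $t_h(s)-s$ is bounded, so $t_h$ is onto $\RR$. At a point $t=t_h(s)$ where $h$ is differentiable, the first order condition gives $h'(t)=c'(t-s)=a_h'(s)$. Therefore
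\[
\beta_-\le h'\le\beta_+\quad\text{almost everywhere, for every }h\in\Omega.
\]
By \eqref{eq:bprime}, $\beta_+$ is an average of $h_+'$ with a positive density. So $h_+(t)=\beta_+t$, and in the same way $h_-(t)=\beta_-t$. Hence $\ell(\beta_-)=\ell(\beta_+)=\log\rho$.

If $\beta_-=\beta_+$, we are done. Otherwise take $\beta\in(\beta_-,\beta_+)$. Strict convexity gives $\ell(\beta)<\log\rho$. Let $h\in\Omega$ be given by Lemma~\ref{lem:valley}, and choose $s$ with $t_h(s)=0$. As $h(0)=0$,
\[
a_h(s)=-c(-s)\le\sup_t\,\{\beta t-c(t-s)\}=\beta s+\hat c(\beta).
\]
On the other hand, $h(t)\ge\beta t$ gives $b_h(s)\ge\beta s+\Lambda(\beta)$. So $r_h(s)\le\ell(\beta)<\log\rho$, a contradiction.

\paragraph{The case $\rho=1$.}
Let $h(t)=\log H(e^t)\in\Omega$. Then $\sup_qH(q)\,\EE\min\{1,G/q\}=\EE H(G)$. A maximizing sequence has a subsequence that converges in $[0,\infty]$, and there are three possibilities.
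\begin{itemize}
\item If the limit is $q\in(0,\infty)$, equality must hold in \eqref{eq:conc} for all $x$. So $H(x)=H(q)\min\{1,x/q\}$.
\item If the limit is $0$, then $\EE H(G)=H(0+)$. So $H$ is constant.
\item If the limit is $\infty$, then $\EE H(G)=k\inf_xH(x)/x$. So $H(x)/x$ is constant.
\end{itemize}
Thus every $h\in\Omega$ is concave with slopes in $\{0,1\}$.

Suppose that $\Omega$ is neither $\{0\}$ nor $\{t\}$. Then it contains both $0$ and $t$, because the translates of a function of the first kind converge to each of them. Lemma~\ref{lem:valley} gives $h\in\Omega$ with $h(t)\ge t/2$ for all $t$. A concave function with this property and $h(0)=0$ must equal $t/2$. This contradicts the fact that its slopes are in $\{0,1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}(b)]
The inequality follows from Theorem~\ref{thm:main}(a) by letting $N\to\infty$ and then $K\to\infty$. By part (a), equality holds for the Fr\'echet type of parameter $\alpha_k$.

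Conversely, suppose that equality holds, and let $h\in\Omega$. Then $r_h\le\ell^*$ on $\RR$. Inequality \eqref{eq:stable} with $s_0=-L/2$ gives
\[
m\int_{-L/2}^{L/2}\cos^2(\pi s/L)\big(a_h'(s)-\beta_k\big)^2\dd s\le\frac CL .
\]
Letting $L\to\infty$, we obtain $a_h(s)=a_h(0)+\beta_ks$ for all $s$. By Lemma~\ref{lem:basic}(c),
\[
h(s+u(\beta_k))=a_h(s)+c(u(\beta_k))\qquad\text{for all }s.
\]
So $h(t)=\beta_kt$. By Lemma~\ref{lem:omega}, $\beta_F(q)\to\beta_k$, which means that $F$ has extreme type Fr\'echet of parameter $\alpha_k$.
\end{proof}

\end{document}
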